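# Particle-dependent deformations of Lorentz symmetry: an exact classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relativistic theories in which different particles obey differently deformed Lorentz symmetries are known at leading order in the deformation scale, and through a few all-order examples. I solve the kinematical problem exactly, in any dimension and for any number of particles and particle types. I first prove that an analytic conservation law admits deformed Lorentz transformations if and only if it retains the threshold configurations of special relativity at every velocity, and I give a convergent normal form for all such laws. I then show that any collection of individually relativistic particle types can interact relativistically. For associative types I classify all the mixed laws that satisfy three consistency rules. Isotropy and additivity of energy select exactly one of them. For κ-Poincaré particles with arbitrary scales it has a closed form, reduces at leading order to the law found by Amelino-Camelia, and is covariant for massive particles of any energy.

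## I. Introduction

In doubly-special relativity (DSR) the on-shell relation and the conservation of momentum are deformed, while inertial frames remain equivalent [1]. Most models apply the same deformation to every particle. This is hard to maintain for composite systems, whose deformation should weaken as the number of constituents grows [2].

Amelino-Camelia showed in Ref. [3] that universality can be dropped. He exhibited a covariant "mixing composition law" for two κ-Poincaré types of particle with scales $\ell$ and $\lambda$. The result holds at leading order, in 1+1 dimensions, for processes with two or three legs. The partial all-order results of that paper involve a single scale, and it closes by asking for a theorem that characterizes which relativistic properties can coexist.

Carmona, Cortés and Romeo then found the general rotation-invariant solution at first order [4]. Amelino-Camelia, Palmisano, Ronco and D'Amico gave all-order examples, built from maps between symmetry algebras [5]. Their law for two κ-Poincaré scales multiplies the momenta by ratios of the scales. It therefore conserves a weighted sum of energies even at low energy, and it excludes $\lambda=0$. Their laws mixing κ-Poincaré and undeformed particles are in 1+1 dimensions.

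The general compatibility problem has remained open in the universal case too. The "golden rule" of Ref. [6], obtained from reaction thresholds, is a necessary first-order condition, and Ref. [7] showed that it is not sufficient. The second-order analysis of Ref. [8] assumes that all relativistic kinematics arise from changes of momentum variables, and its authors note that they have no proof of this.

Three questions therefore remain. *Which conservation laws are relativistic to all orders? Which types of particle can be mixed, and in how many ways? What is the exact law behind the leading-order law of Ref. [3]?* I answer all three.

Secs. II and III fix the definitions and recall the known example. Sec. IV gives a necessary and sufficient criterion for a law to be relativistic. Sec. V uses it to construct and classify mixed laws, and Sec. VI derives the exact law for κ-Poincaré particles. Sec. VII treats high energies and macroscopic bodies. Sec. VIII is an aside on the one property that non-universality forces us to give up.

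I work in $1+d$ dimensions, $d\ge1$, with $p\cdot q=p_0q_0-\mathbf p\cdot\mathbf q$. The hyperboloid of future unit vectors is $H$, and $O(k)$ denotes terms of degree at least $k$ in the momenta. All functions are real-analytic. Statements are exact and hold in a neighbourhood of zero momentum, except in Sec. VII, where they are global.

## II. Particle types and relativistic conservation laws

A particle of type $a$ has an on-shell function $C_a(p)=p^2+O(3)$. By the analytic Morse lemma one can choose variables

$$x=\chi_a(p)=p+O(2),\qquad C_a(p)=x^2. \tag{1}$$

Consider $n\geq2$ legs, all counted as incoming, and write $C_i=C_{a_i}(p_i)$. A *conservation law* is a surface

$$V=\{K=0\},\qquad K=p_1+\dots+p_n+O(2).$$

I call $V$ *relativistic* if for every $\xi\in\mathfrak{so}(1,d)$ there is a vector field $N_\xi$ such that

$$[N_\xi,p_i]=\xi p_i+O(2),\qquad [N_\xi,C_i]=0,\qquad [N_\xi,K]=0\ \text{ on }V. \tag{2}$$

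Here $[N,f]$ is the derivative of $f$ along $N$. These are the conditions verified in Ref. [3]. As there, the transformation of one leg may depend on the other momenta. The conditions are unaffected if $C_a$ is replaced by a function $C_a+O(C_a^2)$ of itself.

One also wants the generators to close the Lorentz algebra, and to reduce to one-particle generators when all momenta but one vanish. Sec. IV shows that both properties can always be arranged once (2) holds.

A *type* consists of $C_a$ and a composition law $\oplus_a$, with $p\oplus_a0=0\oplus_ap=p$, such that the laws

$$p\oplus_a q=0,\qquad p'\oplus_a(p\oplus_aq)=0$$

are relativistic. The antipode is defined by $(\ominus_ap)\oplus_ap=0$. I do not assume isotropy, commutativity or associativity unless I say so.

## III. A known universal setup and its leading-order mixing

The κ-Poincaré type with scale $\ell$ [9,10] is, in the conventions of Ref. [3],

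$$\cosh\ell m=\cosh\ell p_0-\frac{\ell^2}{2}e^{-\ell p_0}\mathbf p^2,\qquad p\oplus_\ell q=\big(p_0+q_0,\ \mathbf p+e^{\ell p_0}\mathbf q\big), \tag{3}$$

with $C_\ell=m^2$. The composition law is associative, and $\ell=0$ gives special relativity. Rotations act as usual, and $m$ is invariant under the boosts

$$[N_j,p_0]=p_j,\qquad [N_j,p_l]=\delta_{jl}\Big(\frac{e^{2\ell p_0}-1}{2\ell}-\frac\ell2\mathbf p^2\Big)+\ell p_jp_l. \tag{4}$$

The composed momentum $p\oplus_\ell q$ transforms according to (4) under

$$N_j^{[p\oplus q]}=N_j^{[p]}+e^{\ell p_0}N_j^{[q]}+\ell\sum_l p_l\Big(q_j\frac{\partial}{\partial q_l}-q_l\frac{\partial}{\partial q_j}\Big). \tag{5}$$

Iterating (5) gives (2) for any number of legs, so (3) is a type.

The leading-order laws of Ref. [3], for $d=1$ and legs with energies $E_j$ and scales $\ell_j\in\{\ell,\lambda\}$, can be summarized as

$$\sum_jE_j=0,\qquad \sum_jW_j\mathbf p_j=0,\qquad N=\sum_jW_jN^{[p_j]},\qquad W_j\simeq1+\sum_{i<j}\frac{\ell_i+\ell_j}{2}E_i. \tag{6}$$

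## IV. A golden rule valid to all orders

Call a point of $V$ a *threshold configuration* if all the $C_i$ are positive there and their differentials, restricted to $V$, are linearly dependent. This is a stationarity condition of Landau's kind [11]. In special relativity its solutions are the comoving configurations

$$p_i=t_iu,\qquad u\in H,\qquad t_i\neq0,\qquad \sum_{i=1}^nt_i=0. \tag{7}$$

I say that such a configuration *persists* if $V$ has threshold configurations $p^{(\nu)}$ with $p_i^{(\nu)}/\epsilon_\nu\to t_iu$ for some sequence $\epsilon_\nu\to0^+$.

Set $r=n-1$. In the variables (1), $V$ is a graph

$$x_n=G(x_1,\dots,x_r)=-\sum_{i\le r}x_i+O(2).$$

Its threshold configurations are the critical points of $F=G^2$ at fixed $x_1^2,\dots,x_r^2$.

The normal forms are built as follows. Let $\theta(t_1,\dots,t_r)=-\sum t_i+O(3)$ be a power series containing only odd degrees. Define $G_\theta$ by replacing each monomial, with $i_1\le\dots\le i_k$, according to

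$$t_{i_1}t_{i_2}\cdots t_{i_k}\ \longmapsto\ x_{i_1}\,(x_{i_2}\cdot x_{i_3})\cdots(x_{i_{k-1}}\cdot x_{i_k}). \tag{8}$$

Then $G_\theta$ converges if $\theta$ does, and it is covariant under ordinary Lorentz transformations. For $u\in H$ it satisfies $G_\theta(t_1u,\dots,t_ru)=\theta(t)u$.

**Result 1.** *The following are equivalent.*

*(a) $V$ is relativistic.*

*(b) Every configuration (7) persists.*

*(c) There are a convergent $\theta$ and analytic Lorentz matrices $h_i(x)$, with $h_i(0)=1$, such that*

$$G(x)=G_\theta\big(h_1(x)x_1,\dots,h_r(x)x_r\big). \tag{9}$$

*The series $\theta$ is unique.*

Condition (b) makes no reference to transformations between observers. Condition (c) says that, up to mass-preserving changes of variables, a relativistic law is determined by the relation it imposes among the masses at threshold.

### A. Relativistic laws retain all thresholds

I first prove that (a) implies (b). Fix a configuration (7) and let $s=\sum_{i\le r}t_i=-t_n\ne0$. Define

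$$f(u_1,\dots,u_r;t,\epsilon)=\epsilon^{-2}F(\epsilon t_1u_1,\dots,\epsilon t_ru_r),\qquad u_i\in H.$$

This function is analytic also at $\epsilon=0$, where it equals $(\sum t_iu_i)^2$. In the rest frame of $u$ write $u_i=(\sqrt{1+\mathbf v_i^2},\mathbf v_i)$. Then

$$f|_{\epsilon=0}=s^2+s\sum_it_i\mathbf v_i^2-\Big(\sum_it_i\mathbf v_i\Big)^2+O(\mathbf v^4).$$

The kernel of the Hessian is given by $t_i(s\mathbf v_i-\sum_jt_j\mathbf v_j)=0$, that is, by $\mathbf v_1=\dots=\mathbf v_r$. The slice $\Sigma=\{u_1=u\}$ is complementary to this kernel, so the Hessian is nondegenerate on $\Sigma$.

By the implicit function theorem, $f|_\Sigma$ has a unique critical point near $u_i=u$ for small $\epsilon$. Its critical value $f_*(t,\epsilon)$ is analytic. Up to here the argument applies to any conservation law.

Now assume (a). The fields $N_\xi$ preserve each $x_i^2$, so they induce fields $u_i\mapsto\xi u_i+O(\epsilon)$ on $H^r$. These annihilate $f$, because $F=C_n$ on $V$. Together with the tangent space of $\Sigma$ they span all directions at $\epsilon=0$, and hence for small $\epsilon$. The critical point of $f|_\Sigma$ is therefore a critical point of $f$, which proves (b).

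### B. From thresholds to a normal form

I next derive (9) from (b) as an identity of formal series. The key step is an algebraic fact, a form of the classical description of rank-one matrices by their $2\times2$ minors.

*Let $R(x_1,\dots,x_r)$ be a vector-valued homogeneous polynomial of degree $k$. If $u\cdot R(t_1u,\dots,t_ru)$ vanishes identically, then*

$$R=\sum_i\omega_i(x)\,x_i, \tag{10}$$

*where the $\omega_i$ are $\mathfrak{so}(1,d)$-valued homogeneous polynomials of degree $k-1$.*

To see this, introduce an auxiliary vector $z$. The polynomials $z\cdot\sum\omega_ix_i$ form the span $I$ of the products of a minor $z^\mu x_i^\nu-z^\nu x_i^\mu$ with a monomial of degree $k-1$ in $x$. Modulo $I$, the index $\mu_0$ in a monomial $z^{\mu_0}x_{i_1}^{\mu_1}\cdots x_{i_k}^{\mu_k}$ can be exchanged with any $\mu_j$. These exchanges generate all permutations of the Lorentz indices. Hence two monomials with the same image under $z\to u$, $x_i\to t_iu$ are equal modulo $I$. A polynomial with vanishing image therefore lies in $I$, and applying this to $z\cdot R$ gives (10).

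Suppose now that changes of variables $x_i\to h_ix_i$ have brought the law to the form

$$G=G_{\theta_{<k}}+R+O(k+1). \tag{11}$$

Here $\theta_{<k}$ is an odd polynomial of degree less than $k$, and $R$ is homogeneous of degree $k$. For $k=2$ no change is needed. Such changes preserve the masses and have the identity as linear part, so they preserve (b).

The undeformed generator $L_\xi$, with $[L_\xi,x_i]=\xi x_i$, preserves every $x_i^2$. Thus $[L_\xi,F]=0$ at each threshold configuration. Since $G_{\theta_{<k}}^2$ is Lorentz invariant, (11) gives

$$[L_\xi,F]=-2\Big[L_\xi,\sum_{i\le r}x_i\cdot R\Big]+O(k+2).$$

Evaluate this on the sequences supplied by (b), divide by $\epsilon_\nu^{k+1}$ and take the limit. The outcome is that the polynomial

$$\Phi(t,u)=u\cdot R(t_1u,\dots,t_ru) \tag{12}$$

has zero derivative along $u\mapsto\xi u$ for all $\xi$ and all $u\in H$. This holds for generic $t$, hence for all $t$.

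So $\Phi$ is constant on $H$. By homogeneity,

$$\Phi(t,u)=\theta_k(t)\,(u^2)^{(k+1)/2} \tag{13}$$

in the future cone, with $\theta_k$ a homogeneous polynomial of degree $k$. For even $k$ the right-hand side is a polynomial only if $\theta_k=0$.

Let $\hat\theta_k$ be the image of $\theta_k$ under (8). By (10) and (13), $R=\hat\theta_k+\sum\omega_ix_i$. In the variables $y_i=e^{-\omega_i(x)}x_i$ one has $x_i=y_i+\omega_i(y)y_i+O(k+1)$. The linear part of $G$ then cancels the term $\sum\omega_ix_i$, leaving

$$G=G_{\theta_{<k}+\theta_k}(y)+O(k+1).$$

This is (11) at the next order. Since $\omega_i$ has degree $k-1$, the product of the successive changes is a well-defined formal series. Thus (9) holds formally, with $\theta=\sum_k\theta_k$ and $h_i=e^{\Omega_i(x)}$, where the $\Omega_i$ are $\mathfrak{so}(1,d)$-valued and have no constant term.

### C. Convergence and uniqueness

Stop the construction after order $k$ and set $u_i'=h_iu_i=u_i+O(\epsilon)$. Then $f=f_k+O(\epsilon^k)$, where $f_k$ is built from $G_{\theta_{\le k}}$ and depends on the velocities only through the products $u_i'\cdot u_j'$.

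Every point of the diagonal $u_1'=\dots=u_r'$ is critical for $f_k$, with value $\epsilon^{-2}\theta_{\le k}(\epsilon t)^2$. For small $\epsilon$ this diagonal meets $\Sigma$ transversally, at the nondegenerate critical point of $f_k|_\Sigma$. A perturbation of order $\epsilon^k$ changes a nondegenerate critical value by $O(\epsilon^k)$, so

$$f_*(t,\epsilon)=\epsilon^{-2}\theta_{\le k}(\epsilon t)^2+O(\epsilon^k)\qquad\text{for every }k.$$

Hence $\sum_k\epsilon^{k-1}\theta_k(t)$ is the Taylor series in $\epsilon$ of the analytic square root of $f_*$ that equals $-s$ at $\epsilon=0$. The same reasoning applies to any representation (9), so $\theta$ is unique.

Cauchy's estimates now give $|\theta_k(t)|\le AB^k$ on a small complex polydisc around the chosen $t$. If a polydisc is dilated about its centre by a factor $b>1$, the supremum of a polynomial of degree $k$ grows by at most $b^k$. This follows from the maximum principle on complex lines through the centre. Choosing $b$ so that the dilated polydisc contains the unit polydisc around the origin, one finds $|\theta_k|\le A(bB)^k$ there. Thus $\theta$ converges near $t=0$.

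Consequently

$$G(x)=G_\theta(e^{\Omega_1}x_1,\dots,e^{\Omega_r}x_r)$$

is a system of analytic equations in $(x,\Omega)$. Artin's approximation theorem [12] states that if such a system has a formal power-series solution $\Omega(x)$ without constant term, then it has a convergent one without constant term. This proves (c).

### D. Recovering the Lorentz transformations

Assume (c). The variables $y_i=h_ix_i$, $i\le r$, are coordinates on $V$. The transformations $y_i\to\Lambda y_i$ preserve all masses and send $x_n\to\Lambda x_n$.

To extend them away from $V$, note that any $n-1$ of the momenta parametrize $V$. On $V$, therefore, $h_i$ equals a function $\tilde h_i$ of the momenta other than $x_i$. Set $y_i=\tilde h_ix_i$ and $y_n=x_n$ on the whole $n$-particle space, and let the Lorentz group act linearly on the $y_i$.

The generators of this action satisfy (2) and close the Lorentz algebra. When only $x_i$ is nonzero, they act linearly on $x_i$. This proves (a), together with the two properties promised in Sec. II, and completes the proof of Result 1.

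The proof used (b) only through (13). It therefore also gives an order-by-order test: *a law is relativistic if and only if, at every order, the polynomial (12) is Lorentz invariant in $u$.* Moreover, (9) establishes for conservation laws the assumption made in Ref. [8]. Every relativistic law comes from a linearly covariant one by changes of basis and mass-preserving changes of variables.

### E. Back to leading order

Let

$$C_a=p^2+c_a(p)+O(4),\qquad K=\sum_ip_i+\sum_{i<j}B_{a_ia_j}(p_i,p_j)+O(3),$$

with $c_a$ cubic and $B_{ab}$ bilinear. The quadratic part $\gamma_a$ of $\chi_a$ obeys $2p\cdot\gamma_a(p)=c_a(p)$. Using $\sum_{i\le n}t_i=0$, at $k=2$ one finds

$$\Phi=-\frac12\sum_{i<j}t_it_j\big[c_{a_i}(u)+c_{a_j}(u)+2u\cdot B_{a_ia_j}(u,u)\big].$$

The complete first-order condition is therefore

$$c_a(u)+c_b(u)+2u\cdot B_{ab}(u,u)=0\qquad\text{for all }u. \tag{14}$$

For rotation-invariant coefficients, (14) gives the constraints on composition laws in Eqs. (18), (20) and (21) of Ref. [4]. For $a=b$ and null $u$ it gives the rule of Ref. [6]. For the types (3), where $c_\ell=\ell u_0\mathbf u^2$, it requires a mixing term $p_0\mathbf k$ to have coefficient $(\ell+\lambda)/2$, as in (6).

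## V. Mixing arbitrary types of particles

A theory needs a conservation law for every process, and these laws must fit together. Write a configuration as a word $w=p_1p_2\cdots p_n$, each letter carrying its type. Call $w$ *conserved* if it satisfies the law for its list of types. The empty word is conserved, and a single letter is conserved only if it vanishes.

For associative types, I call a *mixing* an assignment of a relativistic law to every list of types, subject to three rules.

- **(M1)** Inserting or deleting a leg of zero momentum does not affect conservation.
- **(M2)** Replacing adjacent legs $p,q$ of the same type $a$ by $p\oplus_aq$ does not affect conservation.
- **(M3)** If $w$ and $w'$ are conserved, so is $ww'$.

Rule (M2) says that each type keeps its own composition law. Rule (M3) says that two independent processes may be regarded as one. Universal associative laws obey these rules, and so does (6) at its order of validity.

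A *chart* for type $a$ is a map $\phi_a(p)=p+O(2)$ such that $\phi_a(p)^2$ is an analytic function of $C_a(p)$. Charts exist, since $\chi_a$ is one. For $p$ of type $a$ define

$$T_p(X)=\phi_a\big(p\oplus_a\phi_a^{-1}(X)\big),\qquad \mathcal P(w)=T_{p_1}\circ T_{p_2}\circ\dots\circ T_{p_n}(0). \tag{15}$$

The idea of transporting momenta to a common space before composing them appears in Refs. [5,13]. In (15) the common space has no composition law of its own, and each particle acts on it through the law of its type. The charts are only required to respect mass shells. They need not intertwine boosts or composition laws.

**Result 2.** *(i) For any collection of types and any charts, all the laws $\mathcal P(w)=0$ are relativistic. There is a mass-preserving Lorentz action on $w$ under which $\mathcal P$ is an ordinary vector. For legs of a single type the law is $p_1\oplus_a(p_2\oplus_a\cdots)=0$.*

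*(ii) For associative types these laws form a mixing, and every mixing arises in this way. Two families of charts give the same mixing if and only if they have the same transition maps $\phi_b^{-1}\circ\phi_a$.*

Both parts use a consequence of (9) for $n=2$: on a relativistic two-leg law, each on-shell function is an analytic function of the other. In particular, $C_a(\ominus_ap)$ is a function of $C_a(p)$.

### A. Existence

In the three-leg law $(\ominus_ap')\oplus_a(p\oplus_aq)=0$, use the variables $p$, $X=\phi_a(q)$ and $Y=-\phi_a(p')$. The law becomes $Y=-T_p(X)$, and it is relativistic for the on-shell functions $C_a(p)$, $X^2$ and $Y^2$.

Apply Result 1(c) with $Y$ as the last leg. It provides vector fields on $(p,X)$, linear in $\xi$ and with undeformed linear parts, such that

$$[N_\xi,C_a(p)]=0,\qquad [N_\xi,X]=\zeta_\xi(p,X)X,\qquad [N_\xi,T_p(X)]=\xi\,T_p(X). \tag{16}$$

Here $\zeta_\xi=h_2^{-1}\xi h_2-h_2^{-1}[N_\xi,h_2]$ lies in $\mathfrak{so}(1,d)$ and equals $\xi$ at zero momentum.

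I now construct, by induction on $n$, mass-preserving fields with undeformed linear parts under which $\mathcal P$ is a vector. For $n=1$, let the Lorentz algebra act linearly on $\mathcal P=\phi_a(p)$.

Suppose that the tail $p_2\cdots p_n$ has such fields $N'_\zeta$, linear in $\zeta$, and put $X=\mathcal P(p_2\cdots p_n)$. Move $p_1$ as the field in (16) does at the point $(p_1,X)$. Move the tail by $N'_\zeta$ with $\zeta=\zeta_\xi(p_1,X)$. All masses are preserved, and the pair $(p_1,X)$ moves exactly as in (16). Hence $[N_\xi,\mathcal P]=\xi\mathcal P$, and the law $\mathcal P=0$ is relativistic.

The law $\mathcal P+Y=0$, with one extra undeformed leg, is then relativistic too. Result 1(c) applied to it gives the required group action. For a single type the intermediate charts in (15) cancel. This proves (i).

### B. Classification

For associative types, $T_0$ is the identity and $T_p\circ T_q=T_{p\oplus_aq}$. Rules (M1)–(M3) follow at once from (15).

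Conversely, take any mixing. Let $\bar w$ be the word obtained by reversing $w$ and taking antipodes. By (M1) and (M2), blocks $w\bar w$ and $\bar ww$ can be inserted or deleted anywhere.

If $w$ and $ww'$ are conserved, then so is $w'$. Indeed, fix all momenta of $w'$ except the last. Exactly one value of the last momentum makes $w'$ conserved, and exactly one makes $ww'$ conserved. By (M3) these values coincide. Taking $w'=\bar w$ shows that $\bar w$ is conserved whenever $w$ is.

Define $w\sim w'$ to mean that $\bar ww'$ is conserved. This relation is reflexive and symmetric by the preceding remarks, and transitive by (M3). It also satisfies

$$w\sim w'\quad\Longrightarrow\quad pw\sim pw'. \tag{17}$$

By the implicit function theorem, each word is equivalent to exactly one letter of any prescribed type.

Fix a reference type $o$, and set $\mathcal P(w)=\chi_o(q)$, where $q$ is the letter of type $o$ equivalent to $w$. Let $\phi_a$ be the restriction of $\mathcal P$ to single letters of type $a$. It is a chart, because the two-leg law relating $\ominus_oq$ to such a letter is relativistic.

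Since $w\sim\phi_a^{-1}\mathcal P(w)$, relation (17) and rule (M2) give

$$pw\sim p\oplus_a\phi_a^{-1}\mathcal P(w),\qquad\text{that is,}\qquad \mathcal P(pw)=T_p(\mathcal P(w)).$$

So $\mathcal P$ is given by (15), and $w$ is conserved exactly when $\mathcal P(w)=0$.

Finally, the equation $\mathcal P=0$ involves only the transition maps. These are in turn determined by the two-leg laws, since $q\sim p$ means $q=\phi_b^{-1}\phi_a(p)$. This proves (ii).

In terms of incoming and outgoing particles, a process is allowed when $\bar w_{\rm out}w_{\rm in}$ is conserved, which means

$$\mathcal P(w_{\rm in})=\mathcal P(w_{\rm out}). \tag{18}$$

This answers the closing question of Ref. [3]. Types that are separately relativistic can always coexist, however different their deformations are.

## VI. The exact Hopf-Hopf and Hopf-Lie laws

The law (6) has two further properties. It is *isotropic*, meaning invariant under the ordinary action of $O(d)$ on all spatial momenta. It is also *additive*, meaning that energies compose by ordinary addition. These properties remove all the freedom left by Result 2.

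**Result 3.** *Any collection of associative, isotropic, additive types has exactly one isotropic additive mixing.*

I first normalize the on-shell functions. For such a type, the antipode of $(E,\mathbf0)$ is $(-E,\mathbf0)$. Hence $C_a(-E,\mathbf0)=g(C_a(E,\mathbf0))$ for an increasing function $g$. On these values $g$ is an involution, and an increasing involution is the identity. So $C_a(E,\mathbf0)$ is even in $E$, and $C_a$ can be replaced by a function $m^2$ of it with $m^2(E,\mathbf0)=E^2$.

By isotropy, $E^2-m^2=\sigma_a^2\,\mathbf p^2$, where $\sigma_a(E,\mathbf p^2)$ is analytic and equals 1 at the origin. Then

$$\phi_a(p)=(E,\sigma_a\mathbf p) \tag{19}$$

is a chart with $\phi_a^2=m^2$. The mixing it defines is isotropic and additive.

For uniqueness, take any isotropic additive mixing and express one of its transition maps in the charts (19). This map preserves energy, commutes with $O(d)$ and sends mass shells to mass shells. It fixes each point $(E,\mathbf0)$, so it preserves $X^2$ on timelike vectors, and by analyticity everywhere. It therefore preserves $|\mathbf X|$. By isotropy it sends $\mathbf X$ to a multiple of itself, and its linear part is the identity. It is thus the identity, and Result 2(ii) completes the proof.

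For the κ-Poincaré types everything is explicit. Using

$$\cosh\ell E-\cosh\ell m=2\sinh\tfrac{\ell(E+m)}2\,\sinh\tfrac{\ell(E-m)}2$$

in (3), one finds $\phi_\ell(p)=(E,\mathbf p/\rho_\ell)$, with

$$\rho_\ell(E,m)=e^{\ell E/2}\sqrt{S\Big(\frac{\ell(E+m)}2\Big)S\Big(\frac{\ell(E-m)}2\Big)},\qquad S(z)=\frac{\sinh z}{z}. \tag{20}$$

This function is even in $m$, so it is analytic in $m^2$.

Let $p$ have type $\ell$, and let $k$ have type $\lambda$ and mass $\mu$, defined by (3) with scale $\lambda$. The exact mixing composition law is

$$\boxed{\ p\oplus_{\ell,\lambda}k=\big(p_0+k_0,\ \mathbf p+W\mathbf k\big),\qquad W=e^{\ell p_0}\,\frac{\rho_\ell(k_0,\mu)}{\rho_\lambda(k_0,\mu)}\ } \tag{21}$$

The result is a momentum of type $\ell$, and longer lists are composed starting from the right. Eq. (21) holds in any dimension and for all real $\ell$ and $\lambda$. It reduces to (3) for $\lambda=\ell$, and it includes undeformed particles, for which $\rho_0=1$.

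For $d=1$ the exact boost is equally simple:

$$N^{[p\oplus k]}=N^{[p]}+W\,N^{[k]}. \tag{22}$$

To verify this, put $q=(k_0,k_1\rho_\ell/\rho_\lambda)$, which is a momentum of type $\ell$ and mass $\mu$. The field $(\rho_\ell/\rho_\lambda)N^{[k]}$ preserves $\mu$ and sends $q_0$ to $q_1$. These two properties identify it with the boost (4) of $q$, so (22) is just (5).

Iterating (21) and (22) gives laws of the form (6), with $W_j$ equal to the product of the first $j-1$ factors $W$. Each factor has the expansion

$$\ln W=\ell p_0+\frac{\ell-\lambda}{2}k_0+\frac{\ell^2-\lambda^2}{24}(k_0^2+\mu^2)+O(4). \tag{23}$$

In the $i$-th factor, energy conservation gives $k_0=-(E_1+\dots+E_i)$. To first order, therefore,

$$W_j\simeq1+\sum_{i<j}\Big[\ell_iE_i+\frac{\ell_{i+1}-\ell_i}{2}(E_1+\dots+E_i)\Big]=1+\sum_{i<j}\frac{\ell_i+\ell_j}{2}E_i .$$

This reproduces both the conservation laws and the boosts of Ref. [3]. They are the first-order terms of the unique isotropic additive mixing.

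Eq. (23) also shows what is new beyond leading order. Unless $\ell^2=\lambda^2$, the weights must depend on the masses as well as on the energies.

## VII. Implications for high-energy processes and macroscopic bodies

### A. Covariance at arbitrary energy

For massive particles, the law (21) needs no restriction to small momenta. Let $\Gamma_\ell$ be the set of momenta with $p_0>0$ and $m>0$. By (3),

$$\Gamma_\ell=\big\{p:\ |\mathbf p|<(e^{\ell p_0}-1)/\ell\big\}.$$

The triangle inequality shows that $\Gamma_\ell$ is closed under $\oplus_\ell$. By (20), $\phi_\ell$ is an analytic diffeomorphism of $\Gamma_\ell$ onto the open future cone $\Gamma_0$. So $\mathcal P$ is defined for all massive particles of positive energy.

**Result 4.** *For any real $\ell_1,\dots,\ell_n$ there is an analytic diffeomorphism $(p_i)\mapsto(y_i)$ of $\Gamma_{\ell_1}\times\dots\times\Gamma_{\ell_n}$ onto $\Gamma_0^n$ such that*

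$$y_i^2=m_i^2,\qquad \sum_iy_i=\mathcal P(p_1\cdots p_n). \tag{24}$$

*It reduces to the identity when all the $\ell_i$ tend to zero.*

Start with two momenta $p,q\in\Gamma_\ell$ of masses $m_1,m_2$, and let $P=p\oplus_\ell q$ have mass $M$. By (3) and (4), the vector

$$Z=\Big(\frac{\cosh\ell M-e^{-\ell P_0}}{\ell},\ e^{-\ell P_0}\mathbf P\Big)$$

transforms linearly under boosts and is future-pointing, with $Z^2=\sinh^2(\ell M)/\ell^2$. A unique pure boost, depending analytically on $P$, therefore connects $(M,\mathbf0)$ to $P$. Since $Z_0$ increases with the energy, the energy stays between $M$ and $P_0$ along this boost.

The two-particle flow (5) exists along the whole boost, in either direction. Indeed, the masses are fixed and the two energies are positive with bounded sum, so the pair stays in a compact set. The pair $(p,q)$ is thus equivalent to the velocity $U=\phi_\ell(P)/M\in H$ together with a pair whose total momentum is at rest.

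A pair at rest has the form $(E,\mathbf p)$, $(M-E,-e^{-\ell E}\mathbf p)$. Its on-shell conditions read

$$\tfrac12e^{-\ell E}\mathbf p^2=\frac{\cosh\ell E-\cosh\ell m_1}{\ell^2}=e^{\ell M}\,\frac{\cosh\ell(M-E)-\cosh\ell m_2}{\ell^2}. \tag{25}$$

They require $m_1\le E\le M-m_2$, so that $\Delta=M-m_1-m_2\ge0$.

On that interval the middle expression in (25) rises from zero and the last one falls to zero, both with nonzero derivative. There is therefore exactly one root $E$, and it is analytic in $(m_1,m_2,\Delta)$, also at $\Delta=0$. The resulting $\mathbf p^2$ is positive for $\Delta>0$ and has a simple zero at $\Delta=0$. Thus $\mathbf p^2=\alpha\Delta$, with $\alpha(m_1,m_2,\Delta)$ positive and analytic.

Set $\mathbf v=\mathbf p/\sqrt\alpha$, so that $\mathbf v^2=\Delta$. Then

$$(m_1,m_2,\mathbf v,U)\in\mathbb R_+^2\times\mathbb R^d\times H$$

are global analytic coordinates on $\Gamma_\ell\times\Gamma_\ell$, for every $\ell$ including zero. Matching the coordinates for $\ell$ with those for $0$ gives (24) for two momenta of the same type.

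The general case follows by induction, starting from $y_1=\phi_{\ell_1}(p_1)$ for $n=1$. Suppose the tail has been mapped to $y_2',\dots,y_n'$, with sum $X$. The two-body map sends $(p_1,\phi_{\ell_1}^{-1}X)$ to a pair $(y_1,X')$ with $X'^2=X^2$ and $y_1+X'=\mathcal P$. For $i\ge2$ put

$$y_i=\Lambda_{X'}\Lambda_X^{-1}y_i',$$

where $\Lambda_X$ is the ordinary pure boost from rest to $X$. Then (24) holds. The map can be inverted analytically, starting from $X'=\sum_{i\ge2}y_i$. Every step depends analytically on the scales and is the identity when they vanish. This proves Result 4.

The transformations $y_i\to\Lambda y_i$ preserve all masses and the law (18), and they are defined for every rapidity. They need not coincide with the flows of (4), which for $\ell>0$ reach infinite energy at finite rapidity.

### B. Absence of anomalous thresholds

By (24), the configurations with given positive masses and given total $\mathcal P$ correspond one-to-one to those of special relativity. A decay among massive particles is therefore allowed exactly when the parent mass is at least the sum of the final masses.

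In particular, $\nu\to\nu\,e^+e^-$ is forbidden at every energy, and $\pi\to\mu\nu$ has a full sphere of final states at every energy. Ref. [3] excluded such anomalies at leading order and for momenta well below $|\ell|^{-1}$. The present statements hold for any scales and any energies. They concern the allowed configurations only, since rates would require a dynamics.

### C. Composite particles and macroscopic bodies

If $p$ has mass $m$ for the scale $\ell$, then $Np$ has mass $Nm$ for the scale $\ell/N$. Eq. (20) then gives

$$\phi_{\ell/N}(Np)=N\phi_\ell(p).$$

The scaling $\ell\to\ell/N$ proposed for $N$ constituents [2,3] is thus exactly compatible with the charts. Composites with different $N$ can interact through (21).

For an undeformed body of momentum $k$, listed first, Eq. (18) for an elastic collision with a microscopic particle becomes

$$k+\phi_\ell(p)=k'+\phi_\ell(p').$$

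The scale $\ell$ never multiplies the momentum of the body, at any order. This conclusion uses the ordering. With the body listed second, $\rho_\ell$ would be evaluated on a macroscopic momentum.

## VIII. Aside on the ordering of the legs

In a universal associative theory, conservation is unaffected by cyclic permutations of the legs. This property characterizes universality.

**Result 5.** *A mixing is invariant under cyclic permutations if and only if all its transition maps are isomorphisms of the composition laws.*

If they are isomorphisms, conservation says that a product in a single local group equals the identity. That condition is cyclic.

Conversely, assume cyclic invariance and let $w\sim w'$. For any word $v$, the word $\bar ww'v\bar v$ is conserved. Hence $\bar v\bar ww'v$ is conserved, which means $wv\sim w'v$. Now take $p,q$ of type $a$, and equivalent letters $p',q'$ of type $b$. Using also (17),

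$$p\oplus_aq\ \sim\ pq\ \sim\ p'q\ \sim\ p'q'\ \sim\ p'\oplus_bq'.$$

So $\phi_b^{-1}\circ\phi_a$ is an isomorphism, as claimed.

A cyclic mixing is therefore a universal theory written in type-dependent variables. Transition maps have the identity as linear part, so they can be isomorphisms only if the Lie brackets of the composition laws coincide. For (3) the bracket is $(0,\ell(p_0\mathbf q-q_0\mathbf p))$. Hence for $\ell\ne\lambda$ no mixing is cyclic, and no redefinition of one-particle momenta turns (21) into a universal law.

## IX. Closing remarks

Non-universal DSR kinematics meets no obstruction at any order. Whether a given law is relativistic is decided by its thresholds, and any relativistic types can be mixed. For associative types obeying (M1)–(M3), the only freedom is the identification of their mass shells. Isotropy and additive energy fix that identification.

The construction also answers the geometric question raised in Ref. [3]. The charts identify the momentum spaces of all types with one manifold, which has one origin and one family of mass shells. Each κ-Poincaré type equips this manifold with its own metric $dp_0^2-e^{-2\ell p_0}d\mathbf p^2$, and $T_p$ is an isometry of the metric belonging to the type of $p$. Momentum is conserved when the successive isometries return the origin to itself.

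These results concern the kinematics of a single interaction vertex. The general theorems are local in momentum space, and the global one covers massive κ-Poincaré and undeformed particles. A spacetime description, and a dynamics that selects or sums over the orderings of the legs, remain to be constructed.

## References

[1] G. Amelino-Camelia, Int. J. Mod. Phys. D **11**, 35 (2002), arXiv:gr-qc/0012051.

[2] J. Magueijo and L. Smolin, Phys. Rev. D **67**, 044017 (2003), arXiv:gr-qc/0207085.

[3] G. Amelino-Camelia, *Particle-dependent deformations of Lorentz symmetry*, arXiv:1111.5643.

[4] J. M. Carmona, J. L. Cortés and B. Romeo, Phys. Rev. D **91**, 085036 (2015), arXiv:1412.6449.

[5] G. Amelino-Camelia, M. Palmisano, M. Ronco and G. D'Amico, *Mixing coproducts for theories with particle-dependent relativistic properties*, arXiv:1910.05997.

[6] G. Amelino-Camelia, *On the fate of Lorentz symmetry in relative-locality momentum spaces*, arXiv:1110.5081.

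[7] J. M. Carmona, J. L. Cortés and F. Mercati, Phys. Rev. D **86**, 084032 (2012), arXiv:1206.5961.

[8] J. M. Carmona, J. L. Cortés and J. J. Relancio, *Beyond Special Relativity at second order*, arXiv:1609.01347, Sec. II B and footnote 3.

[9] S. Majid and H. Ruegg, Phys. Lett. B **334**, 348 (1994).

[10] G. Gubitosi and F. Mercati, Class. Quantum Grav. **30**, 145002 (2013), arXiv:1106.5710.

[11] L. D. Landau, Nucl. Phys. **13**, 181 (1959).

[12] M. Artin, *On the solutions of analytic equations*, Invent. Math. **5**, 277 (1968).

[13] S. Judes and M. Visser, Phys. Rev. D **68**, 045001 (2003), arXiv:gr-qc/0205067.
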